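# Mode selection and energy pumping threshold of a linear structure connected to a Bouc–Wen hysteretic absorber

Claude

*Autonomous unpublished manuscript*

**Abstract.** This investigation concerns the free dynamics of an undamped linear structure carrying a softening Bouc–Wen absorber. All results are proved for the exact non-smooth equations. For any number of non-resonant modes and any initial energy, every oscillation returns to the undeformed state, and its amplitude decays like $1/t$ between explicit bounds. Under a stiffness condition, almost every motion of a generic structure ends on a single non-linear mode. A mode attracts an open set of motions if its participation factor is less than $3/2$ times the smallest one, and a null set if it is larger. The impact response is then studied for a light, nearly tuned absorber. Resonance capture is possible if and only if the ratio of the dissipation parameter to the softening parameter is less than $1/\sqrt8$. It occurs above a unique energy threshold, and the energy left at its end is given in closed form.

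**Keywords:** Hysteresis, nonlinear energy sinks, non-linear modes, mode selection, averaging method

## 1 Introduction

A small nonlinear attachment can draw vibratory energy from a structure and dissipate it. This *energy pumping* was first analysed for cubic springs [1,2]. Laxalde, Thouverez and Sinou [3] extended it to a Bouc–Wen absorber. They computed complex non-linear modes in a one-harmonic approximation and drew three conclusions from two numerical examples: the modes describe the free response, pumping needs enough energy, and too much dissipation inhibits it.

Damped non-linear modes have since become a general numerical tool [4,5]. Their exact theory, that of spectral submanifolds [6,7], relies on smooth or piecewise smooth equations with a damped linear part. It does not cover the present system, whose linear part is undamped. Its difficulties with hysteresis are also discussed in a recent overview [8]. Jumps in forced Bouc–Wen oscillators were studied by Lacarbonara and Vestroni [9], and Okuizumi and Kimura [10] applied multiple scales to such oscillators. Tsiatas and Charalampakis [11] designed a hysteretic energy sink by simulation and observed an energy threshold.

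The closest rigorous results concern one degree of freedom. Ikhouane *et al.* [12] and Milehins and Marghitu [13] proved convergence to some equilibrium. For Ishlinskii hysteresis, Krejčí [14] introduced a second-order energy and obtained algebraic decay. That energy is adapted below.

Several other ideas are borrowed. Selection of one mode by nonlinear competition is known in self-excited systems with cubic amplitude equations [15,16]. The folded slow manifold of a light absorber is due to Gendelman [17]. The use of the undamped trajectory starting from rest is due to Manevitch [18].

In this paper, the three conclusions of [3] are replaced by theorems with sharp constants. Section 2 introduces exact modal variables. Section 3 gives the decay law and justifies the averaging. Section 4 proves the selection of a single mode, for any number of degrees of freedom and without a small parameter. Section 5 gives the critical dissipation and the energy threshold for a light, nearly tuned absorber.

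## 2 Model description

The free system of [3] is

$$\ddot x+\omega_0^2x+\epsilon_0(x-v)=0,\qquad \ddot v+r+\epsilon_1(v-x)=0,\tag{1}$$

$$\dot r=A\dot v-\beta|\dot v|r-g\dot v|r|,\qquad A,\beta>0,\quad g\ge0.\tag{2}$$

The mass ratio is $\mu=\epsilon_0/\epsilon_1$. In the notation of [3], $n=\nu=1$ and $g=-\gamma$. With $q=(x/\sqrt\mu,v)$ and $b=(0,1)$, system (1) is a particular case of

$$\ddot q+Kq+br=0,\qquad v=b\cdot q,\qquad q\in\mathbb R^N,\quad N\ge2,\tag{3}$$

where $K$ is symmetric and positive definite.

Put $w=r/A$ and $S=\dot v$, so that

$$\dot w=S-h,\qquad h=\beta|S|w+gS|w|.$$

When $|w|$ increases, it does so at the rate $|S|(1-(\beta+g)|w|)$. The physical range $|w|<1/(\beta+g)$ is therefore invariant, and all initial states are taken in it. In this range $S\dot w\ge0$ and $1-g|w|\ge\beta/(\beta+g)$.

Let $\omega_j^2$ and $\phi_j$ be the eigenvalues and orthonormal eigenvectors of $K_A=K+Abb^T$. Define

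$$b_j=b\cdot\phi_j,\qquad c_j=\frac{Ab_j^2}{\omega_j^2},\qquad \chi=b\cdot K^{-1}b,\qquad c_0=\frac1{1+A\chi}.$$

The *participation factor* $c_j$ is the share of the strain energy of mode $j$ stored in the hysteretic element. Since $K_A^{-1}b=c_0K^{-1}b$, one has $c_0+c_1+\dots+c_N=1$. The extremes of $c_1,\dots,c_N$ are written $c_{\min}$ and $c_{\max}$.

In sections 3 and 4, all $b_j$ are assumed non-zero and the $\omega_j$ rationally independent. This holds for almost every structure.

Introduce complex amplitudes $a_j$ and a real offset $p$ by the invertible linear change

$$q=\sum_j\frac{\phi_j}{b_j}\operatorname{Re}a_j-ApK^{-1}b,\qquad \dot q=-\sum_j\frac{\omega_j\phi_j}{b_j}\operatorname{Im}a_j,\qquad w=p+\sum_j\operatorname{Re}a_j.$$

Substitution shows that (2)–(3) are exactly equivalent to

$$\dot a_j=i\omega_ja_j-c_jh,\qquad \dot p=-c_0h,\qquad S=-\sum_j\omega_j\operatorname{Im}a_j.\tag{4}$$

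The equilibria are the states with $a=0$. The size of the oscillation is measured by

$$R^2=\sum_j\frac{\omega_j^2|a_j|^2}{c_j}.$$

## 3 Asymptotic analysis

### 3.1 Averaged quantities

Write $u_j=\omega_j|a_j|$ and $\theta_j=\arg a_j$, so that $S=-\sum u_j\sin\theta_j$. Let $\langle\cdot\rangle$ be the mean over all phases, and set

$$m=\langle|S|\rangle,\qquad m_j=2\langle|S|\cos^2\theta_j\rangle,\qquad \Phi=\tfrac16\langle|S|^3\rangle.$$

The function $\Phi(u)$ is $C^2$ and homogeneous of degree three. Differentiation, integration by parts in $\theta_j$ and Euler's identity give

$$\partial_j\Phi=\tfrac12u_jm_j,\qquad \partial_j^2\Phi=m-\tfrac12m_j,\qquad \langle|S|^3\rangle=\sum_ju_j^2m_j.\tag{5}$$

For $u_j>0$, write $S=X_j-u_j\sin\theta_j$ and $\xi_j=\max(0,1-X_j^2/u_j^2)^{1/2}$. Put $\xi_j=0$ if $u_j=0$. We integrate over $\theta_j$ first, by parts in the second formula:

$$\langle-u_j\sin\theta_j\operatorname{sgn}S\rangle=\frac2\pi u_j\langle\xi_j\rangle,$$

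$$m-m_j=\langle-u_j\sin\theta_j\cos^2\theta_j\operatorname{sgn}S\rangle=\frac2{3\pi}u_j\langle\xi_j^3\rangle.$$

The first expressions add up to $m$, and $0\le\xi_j\le1$. Hence

$$m_j\le m,\qquad \sum_j(m-m_j)\le\frac m3.\tag{6}$$

In particular $m_j\ge2m/3$. If at least two $u_j$ are positive, every $\xi_j$ is almost surely less than one, and the second inequality in (6) is strict. Mode selection will follow from this fact. If only $u_j$ is positive,

$$m_j=\frac{4u_j}{3\pi},\qquad m_k=m=\frac{2u_j}\pi\quad(k\ne j).\tag{7}$$

Two bounds on the cubic mean are also needed. With $Z=\sum u_je^{i\theta_j}$, rotation invariance gives $\langle|S|^3\rangle=\frac4{3\pi}\langle|Z|^3\rangle$, and Jensen's inequality gives $\langle|Z|^3\rangle\ge(\sum u_j^2)^{3/2}$. In the other direction, we use (5), (6) and $m^2\le\frac12\sum u_j^2$. The result is

$$\frac4{3\pi}c_{\min}^{3/2}R^3\le\langle|S|^3\rangle\le c_{\max}mR^2\le\frac1{\sqrt2}c_{\max}^{3/2}R^3.\tag{8}$$

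Finally, the reflections $\theta_k\mapsto\pi-\theta_k$ preserve $S$, and the reflections $\theta_k\mapsto-\theta_k$ preserve $w$. Applying all of the latter reverses $S$. These symmetries give

$$\langle he^{-i\theta_j}\rangle=\tfrac12(\beta m_j+ig\omega_jn_j)|a_j|,\qquad \langle h\rangle=\beta mp,\tag{9}$$

where $n_j=2\langle|w|\sin^2\theta_j\rangle$.

### 3.2 Decay of the free motion

Consider any motion other than an equilibrium.

*Convergence.* The energy

$$E=\tfrac12|\dot q|^2+\tfrac12q\cdot Kq+A\int_0^w\frac{y\,dy}{1-g|y|}$$

satisfies $\dot E=-A\beta|S|w^2/(1-g|w|)$. The motion is thus bounded, and by LaSalle's principle $Sw\equiv0$ on its limit set. If $S\ne0$ on an interval, then $w=0$ and $\dot w=S\ne0$ there, which is impossible. So $S\equiv0$ on the limit set, and (4) gives $a=0$ because the frequencies are distinct.

On the line $a=0$, the function $E$ takes each value at most twice. The limit set is connected, so $a\to0$ and $w$ has a limit $w_\infty$.

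*The limit is zero.* Define the second-order energy

$$G=R^2-hS=A^{-1}\left(|\ddot q|^2+\dot q\cdot K\dot q\right)+S\dot w>0.$$

Equation (4) gives $\dot S=-\sum\omega_j^2\operatorname{Re}a_j$ and $d(R^2)/dt=2h\dot S$. Therefore, almost everywhere,

$$\dot G=-\beta|S|S\dot w-gS^2\frac{d|w|}{dt}.\tag{10}$$

It follows that $|\dot G|\le(\beta+g)|S|G$. Since $G\to0$, we have $\int_0^\infty|S|\,dt=\infty$.

The corrected offset

$$\tilde p=p+c_0\int_0^w\frac{g|y|\,dy}{1-g|y|}$$

is bounded and satisfies

$$\dot{\tilde p}=-\frac{c_0\beta|S|w}{1-g|w|}.\tag{11}$$

Hence $w_\infty=0$. In particular $h=o(R)$ and $G\sim R^2$.

*The rate.* Consider a window $[t,t+T]$ of fixed length. As $t\to\infty$, the amplitudes rotate freely on this window and $p$ is constant, up to errors $o(R(t))$.

By rational independence, time means of the free rotation tend to phase means as $T\to\infty$. The convergence is uniform on bounded equi-Lipschitz families of functions. We write $o_*(R^k)$ for a term whose ratio to $R(t)^k$ vanishes when $t\to\infty$ and then $T\to\infty$.

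The first term of (10) has time mean $-\beta\langle|S|^3\rangle+o_*(R^3)$. For the second, put $W=|w|-|p(t)|=O(R)$. Then

$$\int S^2\,d|w|=[S^2W]-2\int S\dot SW\,dt.$$

The boundary term is $O(R^3)$. As a function of the phases, $S\dot SW/R^3$ is odd, and it is bounded and Lipschitz uniformly in $p$. The second term of (10) therefore has time mean $o_*(R^3)$, and

$$\frac{G(t+T)-G(t)}T=-\beta\langle|S|^3\rangle+o_*(R^3).\tag{12}$$

Thus $G^{-1/2}$ grows at the mean rate $\beta\langle|S|^3\rangle/(2R^3)+o_*(1)$. Summing over windows and using (8) proves the first result.

**Theorem 1.** *Every motion other than an equilibrium tends to $q=\dot q=0$, $r=0$, and*

$$\frac{2\sqrt2}{\beta c_{\max}^{3/2}}\le\liminf_{t\to\infty}tR(t)\le\limsup_{t\to\infty}tR(t)\le\frac{3\pi}{2\beta c_{\min}^{3/2}}.$$

The offset decays at least as fast as the oscillation under the stiffness condition

$$c_{\max}<2c_0.\tag{C}$$

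To see this, write (11) as $\dot{\tilde p}=-c_0\beta|S|[\tilde p(1+o(1))+O(R)]$. On a window that starts with $|\tilde p|\ge LR$, equations (8) and (12) give

$$\frac1T\Big[\ln\frac{\tilde p^2}G\Big]_t^{t+T}\le-\beta(2c_0-c_{\max})m+O(R/L)+o_*(R).$$

Since $m/R$ is bounded below, this is negative when $L$, $T$ and then $t$ are large. A late window that starts with $|\tilde p|<LR$ ends with $|\tilde p|<2LR$. Hence $\tilde p=O(R)$, and **under (C) the product $tp(t)$ is bounded.**

Condition (C) holds whenever $A\chi\le2$, because then $c_0\ge1/3$. This allows the static stiffness at the absorber to fall by a factor of three, from $A+1/\chi$ to $1/\chi$.

### 3.3 Slow flow

Put

$$\tau=\ln t,\qquad B_j=ta_je^{-i\omega_jt},\qquad P=tp,\qquad Y=(B,P).$$

Since $h$ is homogeneous of degree two, (4) becomes exactly $Y'=f(Y,\boldsymbol\omega e^\tau)$, with $\boldsymbol\omega=(\omega_1,\dots,\omega_N)$. The field $f$ is locally Lipschitz and periodic in its $N$ angles. By (9), its mean $\bar f$ defines the slow flow

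$$B_j'=\left[1-\tfrac12c_j(\beta m_j+ig\omega_jn_j)\right]B_j,\qquad P'=(1-\beta c_0m)P.\tag{13}$$

The means are now evaluated at $(B,P)$, and $u_j=\omega_j|B_j|$.

Let $\Psi_{\tau,T}$ be the exact evolution from $\tau$ to $\tau+T$, and let $\bar\Psi_T$ be the flow of (13). For fixed $T$, we need two properties.

**(P1)** $\Psi_{\tau,T}\to\bar\Psi_T$ as $\tau\to\infty$, uniformly on bounded sets and for all intermediate times.

**(P2)** Let $\tau_n\to\infty$, and let $Y_n\ne\tilde Y_n$ both tend to a point $Y_*$ with $B\ne0$. Then

$$\Psi_{\tau_n,T}\tilde Y_n-\Psi_{\tau_n,T}Y_n=D\bar\Psi_T(Y_*)(\tilde Y_n-Y_n)+o(|\tilde Y_n-Y_n|).$$

To prove them, let $\theta_n(s)=\boldsymbol\omega e^{\tau_n+s}$. For an integer vector $k\ne0$, integration by parts shows that $\int e^{ik\cdot\theta_n(s)}ds\to0$ on every subinterval of $[0,T]$. So the curves $(s,\theta_n(s))$ become equidistributed in $[0,T]\times\mathbb T^N$. Along a solution $\bar Y$ of (13), the primitives of $f(\bar Y,\theta_n)-\bar f(\bar Y)$ therefore tend to zero. Gronwall's lemma gives (P1).

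For (P2), note that $f$ is smooth outside $\{Sw=0\}$. When $B\ne0$, this is a closed null set of angles. Hence $\bar f$ is $C^1$ there, with $D\bar f=\langle D_Yf\rangle$.

Let $D_n(s)$ be the difference of the two exact solutions, divided by $|\tilde Y_n-Y_n|$. These functions are bounded and equi-Lipschitz. By equidistribution, the time spent near $\{Sw=0\}$ is arbitrarily small, so

$$D_n'-D_Yf(\bar Y,\theta_n)D_n\to0\quad\text{in }L^1.$$

Equidistribution also gives $D_Yf(\bar Y,\theta_n)\to D\bar f(\bar Y)$ weakly. Every uniform limit of the $D_n$ thus solves the variational equation of (13), which proves (P2).

## 4 Non-linear modes

A motion is said to *end on mode $j$* if, as $t\to\infty$,

$$t|a_j|\to\frac{3\pi}{2\beta c_j\omega_j},\qquad ta_k\to0\quad(k\ne j),\qquad tp\to0.\tag{14}$$

### 4.1 Free vibrations analysis

The amplitudes in (13) obey the closed gradient system

$$u_j'=u_j\left(1-\tfrac12\beta c_jm_j\right)=-c_j\partial_jV,\qquad V=\beta\Phi-\frac12\sum_j\frac{u_j^2}{c_j}.\tag{15}$$

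At a non-zero fixed point, $\beta c_jm_j=2$ for all $j$ in its support $J$.

*Single modes.* If $J=\{j\}$, equation (7) gives $u_j=3\pi/(2\beta c_j)$, which corresponds to (14). The growth rates of perturbations of $u_j$, $u_k$ and $P$ are respectively

$$-1,\qquad 1-\frac{3c_k}{2c_j},\qquad 1-\frac{3c_0}{c_j}.\tag{16}$$

*Mixed states.* Let $J$ have at least two elements. The Jacobian of (15) restricted to $J$ is $I-\beta\operatorname{diag}(c_j)D^2\Phi$. It is similar to a symmetric matrix, and by homogeneity $u$ is an eigenvector with eigenvalue $-1$. By (5), its diagonal entries are $-2(m-m_j)/m_j$. The remaining eigenvalues therefore add up to

$$1-2\sum_{j\in J}\frac{m-m_j}{m_j}\ \ge\ 1-\frac3m\sum_{j\in J}(m-m_j)\ >\ 0,\tag{17}$$

by the strict form of (6). **Every mixed state has a positive eigenvalue.**

*Number of fixed points.* When $J$ has two elements, both eigenvalues are non-zero, so such fixed points are isolated in their open face. For larger $J$, the fixed points are the preimages of $(2/\beta c_j)_{j\in J}$ under the $C^1$ map $(u_j)_{j\in J}\mapsto(m_j)_{j\in J}$. By Sard's theorem they are isolated in their face for almost every $(c_1,\dots,c_N)$.

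We call the structure *generic* if (15) has at most countably many fixed points. This is always so for $N=2$, and for almost every structure when $N\ge3$.

*Convergence of the exact motion.* Suppose that the structure is generic and satisfies (C). By section 3.2, $Y(\tau)$ is bounded and $u(\tau)$ stays away from zero for large $\tau$. Property (P1) says that $u(\tau)$ is an asymptotic pseudotrajectory of (15).

We use the following result [19, Theorem 5.7 and Proposition 6.4]. If a semiflow has a strict Lyapunov function whose values on its compact set of fixed points have empty interior, then the limit set of a precompact asymptotic pseudotrajectory consists of fixed points. Here the limit set is also connected and countable. So $u(\tau)$ tends to one fixed point $u^*\ne0$.

At that point $\beta c_0m\ge2c_0/c_j>1$ for $j\in J$. Equation (13) and (P1) then give $P\to0$. Every motion other than an equilibrium therefore approaches one of the countably many tori

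$$\mathcal T=\{\,\omega_j|B_j|=u_j^*\text{ for all }j,\ P=0\,\}.$$

### 4.2 Stability

Suppose first that all the rates (16) are negative. For some $T$, the map $\bar\Psi_T$ halves the distance to $\mathcal T$ in a neighbourhood of $\mathcal T$. By (P1), the exact map does so up to an error that tends to zero. A smaller neighbourhood is thus trapped for large $\tau$, and its motions satisfy (14). Since (14) is unchanged by a shift of time, the initial states ending on mode $j$ form a non-empty open set. This argument uses neither (C) nor genericity.

Suppose next that $u^*$ is mixed, or is a single mode with $2c_j>3c_k$ for some $k$. We show that $\mathcal T$ attracts only a null set.

The flow (13) commutes with rotations of the $B_j$. These act transitively on $\mathcal T$, and on $\mathcal T$ the map $\bar\Psi_1$ equals one such rotation $\mathcal R$. By (16) or (17), the derivative of $\mathcal R^{-1}\bar\Psi_1$ at a point of $\mathcal T$ has spectral radius greater than one.

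Split vectors there as $\xi=\xi^u+\xi^{cs}$, where $\xi^u$ corresponds to the eigenvalues of modulus greater than one. By symmetry, the splitting is continuous along $\mathcal T$ and invariant. Tangent vectors to $\mathcal T$ have $\xi^u=0$. For a large integer $T$, the map $D\bar\Psi_T$ sends the cone $\mathcal C=\{|\xi^{cs}|\le|\xi^u|\}$ into $\{|\xi^{cs}|\le\frac12|\xi^u|\}$ and at least triples the lengths of its vectors.

Extend the cone field by nearest-point projection onto $\mathcal T$. By (P1), (P2) and compactness, there is a constant $C$ such that the following holds for small $\varepsilon$ and large $\tau$. Let $Y$ be within $\varepsilon$ of $\mathcal T$, and let $\xi=\tilde Y-Y\in\mathcal C$ with $|\xi|\le\varepsilon$. Then the difference of the exact images lies in $\mathcal C$, and its length is between $2|\xi|$ and $C|\xi|$.

Now let both points be within $\varepsilon'$ of $\mathcal T$. Their difference is a tangent vector plus $O(\varepsilon'+|\xi|^2)$. If it lies in $\mathcal C$, then

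$$|\xi|\le2|\xi^u|\le C'(\varepsilon'+|\xi|^2),\qquad C'\ge1.$$

Choose $CC'\varepsilon\le1/2$ and $2C'\varepsilon'\le\varepsilon$. Then $|\xi|\le C\varepsilon$ implies $|\xi|\le\varepsilon$.

Let $\mathcal W$ be the closed set of states at a large time $\tau_0$ whose motions stay within $\varepsilon'$ of $\mathcal T$. If two points of $\mathcal W$ had a difference in $\mathcal C$ with $0<|\xi|\le\varepsilon$, that difference would double at every step and yet remain at most $\varepsilon$. So, near each of its points, $\mathcal W$ avoids a cone with non-empty interior. It has no Lebesgue density point and is a null set.

Finite-time evolution is locally bi-Lipschitz, so the corresponding initial states also form a null set. A countable union over integers $\tau_0$ and over the tori completes the proof of the main result.

**Theorem 2.**

*(i) If $c_j<\frac32c_{\min}$ and $c_j<3c_0$, the initial states whose motion ends on mode $j$ form a non-empty open set.*

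*(ii) If the structure is generic and satisfies (C), then almost every motion, whatever its energy, ends on a single mode $j$, and this mode satisfies $c_j\le\frac32c_{\min}$.*

Part (i) also shows that the upper bound in Theorem 1 is attained whenever $c_{\min}<3c_0$.

### 4.3 Localization

For system (1), genericity is automatic, and (C) holds if $A\le2\epsilon_1\omega_0^2/(\omega_0^2+\epsilon_0)$. Under (C) there are two regimes.

- If $2/3<c_1/c_2<3/2$, both modes attract open sets, and the final frequency depends on the initial state.
- If $c_2>\frac32c_1$, almost every motion ends on mode 1. The same holds with the indices exchanged.

The absorber holds the share $b_j^2$ of the kinetic energy of mode $j$, with $b_1^2+b_2^2=1$. For almost every motion, the final mode $j$ therefore satisfies

$$b_j^2\le\frac{3\omega_j^2}{3\omega_j^2+2\omega_k^2},\qquad k\ne j.$$

For close frequencies the bound is about $3/5$. Stronger localization in the absorber can only be transient, apart from a null set of motions. This limits the meaning of the low-energy absorber branch, which the stability test of [3] lists as stable.

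## 5 Transient free response

### 5.1 Scaling

We now study an impact on the main mass $M$ of system (1):

$$x=v=\dot v=r=0,\qquad \dot x=\sqrt{2\mathcal H_0/M}\qquad\text{at }t=0.$$

Neither (C) nor rational independence is needed here. Fix $A,\epsilon_1,\beta,g>0$ and define

$$\Omega^2=A+\epsilon_1,\qquad \omega^2=\omega_0^2+\epsilon_0,\qquad \delta=\Omega-\omega>0,\qquad \eta=\frac{\mu\epsilon_1^2}{4\omega\Omega\delta^2},\qquad \rho=\frac\beta g.$$

A light, nearly tuned absorber corresponds to $\delta\to0$ and $\eta\to0$, at any relative rate.

We reuse the letters of section 3 for the absorber alone. Put

$$w=p+\operatorname{Re}a,\qquad v=\operatorname{Re}a-\frac{Ap}{\epsilon_1},\qquad \dot v=-\Omega\operatorname{Im}a,\qquad X=x-\frac{i\dot x}\omega.$$

The exact equations are

$$\dot a=i\Omega a-\frac A{\Omega^2}h-\frac{i\epsilon_1}\Omega x,\qquad \dot p=-\frac{\epsilon_1}{\Omega^2}h,\qquad \dot X=i\omega X-\frac{i\mu\epsilon_1}\omega v.$$

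Rescale by $\tau=\delta t$, $a=\ell Be^{i\omega t}$, $p=\ell P$ and $X=X_*Fe^{i\omega t}$, where

$$\ell=\frac{3\pi\Omega\delta}{2Ag},\qquad X_*=\frac{3\pi\Omega^2\delta^2}{Ag\epsilon_1},\qquad \mathcal H_*=\tfrac12M\omega^2X_*^2.$$

The energy of the main oscillator is $\mathcal H_*\mathcal E$, with $\mathcal E=|F|^2$. Initially $B=P=0$ and $|F|=F_0=\sqrt{\mathcal H_0/\mathcal H_*}$.

The exact derivatives $B'$, $P'$ and $F'/\eta$ are locally Lipschitz functions of $(B,P,F)$ and periodic in $\omega t$. They do not otherwise depend on $\delta$ or $\eta$. By (7) and (9), their means give

$$B'=i(1-\nu)B-\rho sB-iF,\qquad P'=-\frac{3\rho\epsilon_1}AsP,\qquad F'=-i\eta B.\tag{18}$$

Here $s=|B|$ and $\nu=\frac{3\pi}2\langle|P+s\cos\theta|\sin^2\theta\rangle$, so that $\nu=s$ when $P=0$.

### 5.2 Resonance capture

Take $P=0$ and freeze $F$, which can be made positive by a rotation. With $B=se^{-i\varphi}$,

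$$s'=F\sin\varphi-\rho s^2,\qquad s\varphi'=F\cos\varphi-s(1-s).\tag{19}$$

Orbits are bounded, and the divergence in the $B$-plane is $-3\rho s$. This excludes periodic orbits and closed chains of orbits. By the Poincaré–Bendixson theorem, every orbit tends to one of the finitely many fixed points. These satisfy

$$F^2=Q(s)=s^2\left[(1-s)^2+\rho^2s^2\right],\qquad \varphi=\varphi_e(s)=\arg(1-s+i\rho s).$$

Their Jacobian has trace $-3\rho s$ and determinant

$$\frac1{2s}\frac{dQ}{ds}=1-3s+2(1+\rho^2)s^2.$$

If $\rho\ge1/\sqrt8$, then $Q$ is increasing and the fixed point is unique. If $\rho<1/\sqrt8$, there are two folds:

$$s_\pm=\frac{3\pm\sqrt{1-8\rho^2}}{4(1+\rho^2)},\qquad F_{\rm hi}^2=\tfrac12s_-^2(1-s_-),\qquad F_{\rm lo}^2=\tfrac12s_+^2(1-s_+).\tag{20}$$

The sign of the determinant gives $\frac12<s_-<\frac23<s_+<1$. Consequently $\frac1{16}<F_{\rm hi}^2<\frac2{27}$ and $F_{\rm lo}^2<Q(1)=\rho^2$.

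For $F_{\rm lo}<F<F_{\rm hi}$ there are a lower sink, a saddle and a resonant sink, with amplitudes $s_1<s_2<s_3$. The amplitude $s_2$ decreases with $F$. We determine which fixed point is reached from $B=0$.

The orbit begins with a rising arc $\varphi=\alpha(s)$, $0<s<s_{\max}$, which is its maximal initial part with $s'>0$. Near the start, $\cos\alpha=s/(2F)+O(s^2)$. We also use the function $H=\frac12s^2-\frac13s^3-Fs\cos\varphi$, which starts at zero and satisfies

$$H'=\rho s^3\varphi'=\rho s\left(\tfrac23s^3-\tfrac12s^2-H\right).\tag{21}$$

*Step 1: position of the rising arc.* For $s<1$ one has $\alpha<\pi/2$, because $\varphi'=s-1<0$ at $\varphi=\pi/2$.

For $s\le s_2$ one also has $\alpha>\varphi_e$. This holds initially. At a contact, $s'>0$ requires $F^2>Q(s)$, hence $s<s_1<2/3$. There $(1-s)^3>\rho^2s^3$, which is equivalent to

$$\frac{d\alpha}{ds}=\frac{1-s}{\rho s^2}>\frac\rho{(1-s)^2+\rho^2s^2}=\frac{d\varphi_e}{ds}.$$

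A first contact from above is therefore impossible.

*Step 2: if $s_{\max}\ge s_2$ for some $F$, then $s_{\max}>s_2$ for every larger $\tilde F<F_{\rm hi}$.* The $F$-derivative of the slope $\varphi'/s'$ has the sign of $\sin(\varphi-\varphi_e)$. By step 1, it is positive along $\alpha$ for $s<s_2(F)$.

The arc $\tilde\alpha$ starts above $\alpha$, so it stays above it in this range. Since $\tilde\alpha<\pi/2$,

$$\tilde F\sin\tilde\alpha-\rho s^2>F\sin\alpha-\rho s^2>0.$$

Its rise cannot stop before $s_2(F)$, which exceeds $s_2(\tilde F)$.

*Step 3: if $F\le3/16$, then $s_{\max}<s_2$.* By (21), $H$ is negative after the start for as long as $s\le3/4$. On $s=3/4$, however, $H\ge\frac34(\frac3{16}-F)\ge0$. So $s_{\max}\le3/4$. Moreover $s_2(1-s_2)<F\le3/16$ gives $s_2>3/4$.

*Step 4: if $s_{\max}<s_2$, the orbit tends to the lower sink.* This is clear if the rise lasts forever. Otherwise the rise ends at a strict local maximum of $s$, because $s''=F\varphi'\cos\varphi\ne0$ there.

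Suppose that $s$ later returns to $s_{\max}$. The maximum and the first return both lie on the arc of the circle $s=s_{\max}$ where $s'\ge0$. Join them along this arc. Together with the orbit, this encloses a region inside the disc with non-negative outward flux, which contradicts the negative divergence. Hence $s\le s_{\max}<s_2$ for all time.

*Step 5: if $s_{\max}>s_2$, the orbit tends to the resonant sink.* Follow $\varphi$ continuously and put $\varphi_2=\varphi_e(s_2)$. On crossing $s=s_2$, the orbit enters

$$\mathcal D=\{0<s\le s_2,\ \varphi>\alpha(s)\}\cup\{s>s_2,\ \varphi>\varphi_2\}.$$

It cannot meet the saddle or return to its own initial arc, including the origin. On the boundary segment $s=s_2$, $\varphi_2<\varphi<\alpha(s_2)$, one has $s'>0$. On the boundary ray $\varphi=\varphi_2$, $s>s_2$, one has $s\varphi'=s_2(1-s_2)-s(1-s)>0$. So the orbit remains in $\mathcal D$.

Suppose that $\varphi$ reaches $2\pi$ for a first time. Close the orbit in the $(s,\varphi)$-plane along $\varphi=2\pi$ and $s=0$. The resulting curve is simple and positively oriented, so (21) and Green's formula give

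$$H=\rho\oint s^3\,d\varphi=3\rho\iint s^2\,ds\,d\varphi>0.$$

But on $\varphi=2\pi$ one has $H\le s(\frac3{16}-F)$, which is negative by step 3. Hence $0<\varphi<2\pi$ throughout.

In this range the lower sink is outside the closure of $\mathcal D$, by step 1. Near the saddle, $\mathcal D$ is the quadrant $s>s_2$, $\varphi>\varphi_2$. The off-diagonal entries of the Jacobian there are $s_2(1-s_2)$ and $(2s_2-1)/s_2$, both positive. The unstable left eigenvector can thus be taken positive, and the corresponding coordinate is positive and increasing in the quadrant near the saddle. The orbit cannot tend to the saddle, so it tends to the resonant sink.

Define $F_c(\rho)$ as the infimum of the $F\in(F_{\rm lo},F_{\rm hi})$ for which $s_{\max}\ge s_2$, with $F_c=F_{\rm hi}$ if there is none. Steps 2 to 5 show that it is the unique capture threshold, and that

$$\frac9{256}\le F_c^2<\frac2{27}.\tag{22}$$

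The lower bound is sharp. For $\rho=0$ and $3/16<F<1/4$, one has $H=0$, so $s'\ge\sqrt{F^2-(3/16)^2}$ until $s=1$. By continuity the rise passes $s_2$ for small $\rho$. Hence $F_c\to3/16$ as $\rho\to0$.

### 5.3 Energy pumping in the exact system

Let $\sigma=\eta\delta t$. For $\rho<1/\sqrt8$, exclude the values $F_0=F_{\rm lo},F_c,F_{\rm hi}$. Define $\mathsf s(\mathcal E)$ as the largest positive root of $Q(s)=\mathcal E$ if $\rho<1/\sqrt8$ and $F_0>F_c$, and as the smallest one otherwise. We show that the exact energy follows the solution of

$$\frac{d\mathcal E_0}{d\sigma}=-2\rho\,\mathsf s(\mathcal E_0)^3,\qquad \mathcal E_0(0)=F_0^2.\tag{23}$$

This solution is unique, by separation of variables. It stays positive because $\mathsf s\sim\sqrt{\mathcal E}$ near zero.

Fix a bounded interval of $\sigma$. Stop the motion if $\mathcal E$ leaves a compact interval of $(0,\infty)$ that contains the values of $\mathcal E_0$ in its interior.

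Consider a $\tau$-window of fixed length, starting from bounded data. By the argument used for (P1), $(B,P)$ is within $o(1)$ of a solution of (18) with $F$ frozen. The increment of $F$ is $-i\eta(\int B\,d\tau+o(1))$. These errors are uniform as $(\delta,\eta)\to0$.

In the frozen system, $s'\le|F|-\rho s^2$. Also, $\int s\,d\tau$ over a unit window has a positive lower bound, by compactness, since $B\equiv0$ is not a solution. Each unit window therefore contracts $P$ by a fixed factor, up to $o(1)$. By induction, the exact $B$ stays bounded and $P=o(1)$.

System (18) gives $(\mathcal E+\eta s^2)'=-2\eta\rho s^3$. The exact motion satisfies this balance with an error $o(\eta)$ per unit window. Adding $O(1/\eta)$ windows gives

$$\mathcal E(\sigma)=F_0^2-2\rho\int_0^\sigma s^3\,d\sigma+o(1).\tag{24}$$

The functions $\mathcal E(\sigma)$ are equi-Lipschitz. By (24) and the lower bound on $\int s\,d\tau$, each of their uniform limits is strictly decreasing.

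On a compact part of a branch of hyperbolic sinks, a sufficiently long window halves small distances to the sink. The sink itself moves by $o(1)$ per window. So the exact $B$ follows such a branch once it has come close to it. By section 5.2, it first approaches the branch $\mathsf s(\mathcal E)$.

The resonant branch ends at $\mathcal E=F_{\rm lo}^2$. At any lower level there is a single sink, which attracts bounded sets uniformly, so the tracking resumes there. The single degenerate level for $\rho=1/\sqrt8$ is treated in the same way. A strictly decreasing limit spends no time at these levels. By (24), every limit therefore solves (23), and the motion is not stopped when $\delta$ and $\eta$ are small.

**Theorem 3.** *With the exclusions above, as $(\delta,\eta)\to0$ the exact energy $\mathcal E$ tends to the solution of (23), uniformly on bounded intervals of $\sigma$.*

*(i) If $\beta\ge g/\sqrt8$, the absorber follows one continuous branch. There is no capture threshold and no jump.*

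*(ii) If $\beta<g/\sqrt8$, the absorber is captured on the resonant branch if and only if $\mathcal H_0>F_c^2\mathcal H_*$, where $F_c$ satisfies (22). The resonant phase ends with a jump at the energy $F_{\rm lo}^2\mathcal H_*$ given by (20). By then the main oscillator has lost the fraction*

$$1-\frac{F_{\rm lo}^2}{F_0^2}\ \ge\ 1-\frac{256}9\left(\frac\beta g\right)^2\tag{25}$$

*of its energy.*

On each branch, (23) integrates to

$$\rho\sigma=\frac1s+3\ln s-2(1+\rho^2)s+\text{const},$$

which gives the duration of the resonant phase.

**Example 1.** The weakly dissipative loop of [3] has $\beta=10^{-3}$ and $g=0.5$. It falls under (ii). In the limit considered, (25) shows that any impact above the threshold loses more than 99.98% of its energy during the resonant phase.

**Example 2.** A strongly dissipative loop with $\beta=g=0.5$ falls under (i). This agrees with the inhibition of resonance capture reported in [3].

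The design rule suggested in [3] is to take the highest dissipation that still allows capture. Theorem 3 identifies this value and shows its cost. The residual level $F_{\rm lo}^2=Q(s_+)$ increases with $\rho$, because $\partial_\rho Q>0$ and $dQ/ds=0$ at $s_+$. As $\rho\to1/\sqrt8$, the residual level and the threshold both tend to $2/27$. An impact just above the threshold then loses a vanishing share of its energy in the resonant phase. For a prescribed residual energy, the largest admissible $\rho$ is given by (20).

## 6 Conclusions

The free dynamics of a linear structure with a Bouc–Wen absorber were analysed from the exact equations. In the absence of internal resonance, every oscillation decays like $1/t$ and leaves no residual displacement. For generic structures satisfying (C), almost every motion ends on one non-linear mode, and the sharp ratio $3/2$ of participation factors decides which modes can be selected. For a light, nearly tuned absorber, resonance capture exists exactly when $\beta<g/\sqrt8$. It has a unique threshold and an explicit residual energy.

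The almost-everywhere selection is not established without (C). Theorem 3 is a limit at fixed $\beta/g$, in which the absorber amplitude is of the order of the detuning, and it gives no error bound at a prescribed mass ratio. The forced response was not treated.
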